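\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}

\title[Exceptional quotients in positive characteristic]{Klein's group and exceptional quotient singularities in positive characteristic}
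\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Our purpose is to study exceptional quotient singularities over an algebraically closed field $k$ of arbitrary characteristic $p$. Exceptional singularities (Definition \ref{def-exc}) come from Shokurov's theory of complements \cite{Sh} and generalize the Du Val points $E_6$, $E_7$, $E_8$. Markushevich and Prokhorov \cite{MP1} proved that $\CC^3/G$ is exceptional when $G$ is Klein's group $J$ of order $168$ or its extension $J'\simeq J\times\ZZ/3$. In \cite{MP2} they showed that a finite subgroup of $GL_3(\CC)$ without quasi-reflections has an exceptional quotient exactly when it has no semiinvariant of degree $\le3$. Cheltsov and Shramov carried the classification up to dimension $7$, where the list is empty, and found an example in dimension $9$ \cite{CS1,CS2,CS3}. They conjectured that exceptional quotient singularities exist in arbitrarily large dimension \cite[\S1]{CS1}. All this work is over $\CC$ and rests on vanishing theorems which fail in positive characteristic.

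We first extend the three-dimensional theorems to every characteristic. For a finite group $G\subset GL_3(k)$ without quasi-reflections, {\it $k^3/G$ is exceptional if and only if $p\nmid|G|$ and $G$ has no semiinvariant of degree $\le3$} (Theorem \ref{main-3}). In particular, the theorem of \cite{MP1} on Klein's group holds precisely for $p\ne2,3,7$.

If $p$ divides $|G|$, an action of $G$ on a smooth germ need not be linearizable. Using such actions, we prove that {\it the analogue of the Cheltsov--Shramov conjecture holds in every positive characteristic}. There are isolated exceptional quotient singularities with group $\ZZ/p$ in every dimension
$$
n\ge\sqrt{2p}+3p^{1/4}+2,
$$
and in every dimension $n\ge2$ if $p\le5$ (Theorem \ref{main-cyclic}). The condition $p\le5$ is sharp. The first bound is optimal up to the factor $\sqrt3+o(1)$ among groups of order divisible by $p$; we have not determined the best constant. Moreover, {\it every finite group with a nontrivial normal $p$-subgroup defines canonical exceptional singularities of arbitrarily large dimension} (Theorem \ref{main-groups}). In characteristic $3$ the group $J'$ does so in all sufficiently large dimensions. Over $\CC$, by contrast, the representation must be irreducible \cite{MP2} and even primitive \cite{Pr}, so each group occurs in only finitely many dimensions.

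Vanishing theorems are replaced here by two tools. Singularities of divisors are estimated with the Frobenius map, following Fedder, Hara--Watanabe and Blickle--Musta\c t\u a--Smith \cite{Fe,HW,BMS}. Wild ramification is estimated with the trace. Discrepancies of wild quotients were studied earlier by Yasuda \cite{Yas} and Yamamoto \cite{Yam} for linear actions, and by Totaro \cite{To} for nonlinear ones. Our actions are related to those of Artin \cite{Ar}, Ito--Schr\"oer \cite{IS} and Lorenzini--Schr\"oer \cite{LS}. The numerical condition imposed on them is modelled on the one for Brieskorn--Pham singularities in \cite{BGK}.

Section 1 fixes the terminology and collects three kinds of elementary estimates. Section 2 gives a criterion of exceptionality for wild quotients. Dimension $3$ is treated in Section 3, the group $\ZZ/p$ in Section 4, and general groups in Section 5.

\section{Definitions and preliminary results}

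Our conventions on discrepancies and on klt, plt and lc pairs are those of \cite[\S2.1]{Ko}; they do not require resolution of singularities. A singularity $(X\ni P)$ is the spectrum of the local ring of a normal variety at a closed point. A {\it valuation over $X$} is a valuation $v=t\ord_E$, where $t>0$ and $E$ is a prime divisor over $X$. It is nonnegative on $\OOO_{X,P}$, but its center may be larger than $P$. If $K_X$ is $\QQ$-Cartier, we put $A_X(v)=t(1+a(E,X,0))$.

\begin{definition}[{cf. \cite[1.5]{Sh}}]\label{def-exc}
A singularity $(X\ni P)$ is {\it exceptional} if it is klt and, whenever $D$ is a boundary with $(X,D)$ lc, at most one prime divisor $E$ over $X$ has $a(E,X,D)=-1$.
\end{definition}

Divisors lying on $X$ are counted here too. For quotient singularities in characteristic $0$ this agrees with the definition of \cite{MP1}, by \cite[Lemma 1.7]{MP1}.

\begin{lemma}\label{unique}
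Let $(X\ni P)$ be $\QQ$-factorial. Suppose that there is a valuation $v_0$ with center $P$ such that $A_X(v_0)>0$ and
\begin{equation}\label{strict}
\frac{A_X(v)}{A_X(v_0)}>\frac{v(f)}{v_0(f)}
\end{equation}
for all nonzero $f\in\mm_P$ and all $v$ not proportional to $v_0$. Then $X$ is exceptional. In dimension $3$ the converse holds.
\end{lemma}

\begin{proof}
By (\ref{strict}), $X$ is klt. A nonzero boundary $D$ is a positive combination of divisors of functions in $\mm_P$. If $(X,D)$ is lc, then $v_0(D)\le A_X(v_0)$, and so $v(D)<A_X(v)$ for every $v$ not proportional to $v_0$.

For the converse we argue as in \cite[Proposition 2.7]{MP2}, using log resolutions of threefolds \cite{CP}. The log canonical threshold of each effective $D\ne0$ is computed by exactly one divisor $E(D)$. Given $D_0,D_1$, put $D_t=(1-t)D_0+tD_1$. All the $E(D_t)$ belong to a finite set of divisors on a common log resolution. The sets $\{t\mid E(D_t)=E\}$ are closed and disjoint, and they cover $[0,1]$. Hence $E(D)$ does not depend on $D$, and $v_0=\ord_{E(D)}$ satisfies (\ref{strict}).
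\end{proof}

Let $(U\ni o)$ be a smooth germ with maximal ideal $\mm$ and coordinates $x_1,\dots,x_n$. The {\it monomial valuation} with rational weights $w_i\ge0$, not all zero, assigns to $f$ the least weight of a monomial in its expansion. Put
$$
\kappa(v)=A_U(v)-\sum v(x_i).
$$
The standard computation for normal crossing pairs, valid in any characteristic, shows that $\kappa(v)\ge0$, with equality exactly for monomial $v$.

In the next two lemmas $p>0$. The letter $q$ always denotes a power of $p$, and $I^{[q]}$ is the ideal generated by the $q$-th powers of the elements of an ideal $I$.

\begin{lemma}[{cf. \cite{Fe,HW}}]\label{fedder}
If $g\in\OOO_{U,o}\setminus\mm^{[q]}$, then $v(g)\le(q-1)A_U(v)$ for all $v$ over $U$.
\end{lemma}

\begin{proof}
After multiplying $g$ by a monomial, we may assume that $(x_1\cdots x_n)^{q-1}$ occurs in it. Write $dx=dx_1\wedge\dots\wedge dx_n$ and $d\log x=dx/(x_1\cdots x_n)$. In any system of coordinates the iterated Cartier operator sends $x^u\,d\log x$ to $x^{u/q}\,d\log x$ if $q$ divides all $u_i$, and to $0$ otherwise. Thus it sends $g\,dx$ to a unit multiple of $dx$. The same rule at a general point of a divisor $E$ gives $1+\ord_E dx\ge(1+\ord_E(g\,dx))/q$, which is the assertion.
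\end{proof}

\begin{lemma}\label{initial}
Fix positive weights $w_i$. Order the monomials by weight, and lexicographically within each weight. If $x^u$ is the least monomial of a nonzero $f\in\mm$, then for all $v$ over $U$
$$
v(f)\le\sum u_iv(x_i)+(\max u_i)\,\kappa(v).
$$
\end{lemma}

\begin{proof}
Let $a=\lfloor(q-1)/\max u_i\rfloor$. The least monomial of $f^a\prod x_i^{q-1-au_i}$ is $(x_1\cdots x_n)^{q-1}$. Lemma \ref{fedder} gives $a(v(f)-v(x^u))\le(q-1)\kappa(v)$. Now let $q\to\infty$.
\end{proof}

The last lemma is a variant of the greedy expansion into unit fractions.

\begin{lemma}\label{egypt}
Let $M$ be a set of positive integers containing at least one of any $\gamma$ consecutive positive integers, and let $\lambda\ge2\gamma$ be real. For every $r\ge1$ there are $m_1,\dots,m_r\in M$ such that $m=\max m_j$ satisfies
$$
m\ge\lambda-\gamma,\qquad 0<\sum_{j=1}^r\frac1{m_j}-\frac1\lambda\le\frac{\gamma}{\lambda m}.
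$$
\end{lemma}

\begin{proof}
If $r=1$, take the largest element of $M$ smaller than $\lambda$. If $r>1$, let $m_r$ be the least element of $M$ greater than $\lambda$, so that $m_r\le\lambda+\gamma$. Define $\lambda'$ by $1/\lambda'=1/\lambda-1/m_r$. Then $\lambda'\ge\lambda+\lambda^2/\gamma\ge m_r+\gamma$. Induction, applied to $\lambda'$, provides $m_1,\dots,m_{r-1}$, and their maximum is at least $m_r$.
\end{proof}

\section{Quotient singularities}

Let a finite group $G$ act on a smooth germ $(U\ni o)$, freely in codimension $1$. We call $(X\ni P)=(U\ni o)/G$ a {\it quotient singularity with group $G$}. It is {\it wild} if $p$ divides $|G|$, and {\it tame} otherwise. The germ $X$ is $\QQ$-factorial. The valuations over $X$ are the restrictions of those over $U$, and we denote them by the same letters.

Let $L/K$ be a finite separable extension of function fields, and let $v=t\ord_E$ be a divisorial valuation of $L$, with ramification index $\epsilon$ and different exponent $\mathfrak d$. Put
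$$
\delta_{L/K}(v)=t(\mathfrak d-\epsilon+1).
$$
This number is nonnegative and additive in towers. If $K=L^\Gamma$ for a finite group $\Gamma$, we write $\delta_\Gamma(v)$. It does not change when $\Gamma$ is replaced by the stabilizer of $v$. The ramification formula takes the form
\begin{equation}\label{ram}
A_X(v)=A_U(v)-\delta_G(v).
\end{equation}

\begin{lemma}\label{trace}
If $v$ is the only extension of $v|_K$ to $L$, then
$$
\delta_{L/K}(v)=\min_{b\in L^*}\bigl(v(\Tr b)-v(b)\bigr).
$$
If in addition $p\nmid[L:K]$, then $\delta_{L/K}(v)=0$.
\end{lemma}

\begin{proof}
By \cite[III, \S3]{Se}, the trace maps the $j$-th power of the maximal ideal of $v$ onto the $\lfloor(j+\mathfrak d)/\epsilon\rfloor$-th power of the maximal ideal of $v|_K$. Hence $\ord_E\Tr b-\ord_Eb\ge\mathfrak d-\epsilon+1$. For $j=\epsilon-1-\mathfrak d$ we find an element of order $\ge j$ with trace $1$, which gives equality. For the last claim take $b=1$.
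\end{proof}

We say that an automorphism $g$ of $L$ {\it raises} $v$ if $v(g\theta-\theta)\ge v(\theta)+1$ for all $\theta\in L^*$. The elements $\theta$ satisfying this inequality form a multiplicative group. The inequality also passes to any sum whose value is the least of the values of its terms. So for a monomial valuation it suffices to test the coordinates, together with the coefficients of the monomials when these are not constants.

\begin{lemma}\label{bounds}
Let $\Gamma$ be a finite group of automorphisms of $L$.
\begin{enumerate}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}
\item If $\theta\in L^*$ has trivial stabilizer, then
$$\delta_\Gamma(v)\le\sum_{g\ne1}\max\{0,\,v(g\theta/\theta-1)\}.$$
\item If $\Gamma=\langle\sigma\rangle$ has order $p$ and $\delta_\Gamma(v)=(p-1)e>0$, then $v(\sigma\theta/\theta-1)\ge e$ for all $\theta\in L^*$.
\item If $|\Gamma|=p^s$ and every element of $\Gamma$ raises $v$, then $\delta_\Gamma(v)\ge s(p-1)$.
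\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\Gamma$ fixes $v$. By Euler's identity \cite[III, \S6]{Se}, the element $b=\prod_{g\ne1}\theta/(\theta-g\theta)$ has trace $1$. Apply Lemma \ref{trace}.

(ii) Since $\delta_\Gamma(v)>0$, the group fixes $v$. Then $v(\sigma^a\theta-\theta)$ is the same for all $a\in\FF_p^*$, and (i) applies to every noninvariant $\theta$.

(iii) The hypothesis implies that $\Gamma$ fixes $v$, and it is inherited by the steps of a composition series. So let $\Gamma=\langle\sigma\rangle$ have order $p$. Then $\Tr=(\sigma-1)^{p-1}$, and Lemma \ref{trace} gives the result.
\end{proof}

\begin{proposition}\label{p-bound}
Suppose that $X$ is klt and that $\sigma\in G$ has order $p$ and fixes pointwise an irreducible subvariety $Z\ni o$ of codimension $c$. Then $p\le c(3c-1)/2$.
\end{proposition}

\begin{proof}
Let $\pp$ be the maximal ideal of $\OOO_{U,Z}$. The action of $\sigma$ is trivial on the residue field and unipotent on $\pp/\pp^2$. Choose generators $x_1,\dots,x_c$ of $\pp$ with $\sigma x_i-x_i\in(x_{i+1},\dots,x_c)+\pp^2$. Let $v$ be monomial in them, with weights $c,c+1,\dots,2c-1$. Then $v(\sigma x_i-x_i)\ge v(x_i)+1$, and $v(\sigma u-u)\ge c$ for units $u$. Thus $\sigma$ raises $v$, and
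$0<A_X(v)\le c(3c-1)/2-(p-1)$.
\end{proof}

Our examples will be constructed so that a certain monomial valuation has a very small positive log discrepancy. The following criterion then shows that it computes all log canonical thresholds.

\begin{proposition}\label{criterion}
Let $v_0$ be monomial in $x_1,\dots,x_n$ with positive weights $w_i$, and let $0<\tau\le1$. Suppose that $A_0=A_X(v_0)$ satisfies $0<A_0<\tau\min w_i$. Suppose also that, for all $v$ over $U$ and all $b_i\ge0$ with $\sum b_iw_i=A_0$,
\begin{equation}\label{hyp}
\delta_G(v)\le\sum(1-b_i)v(x_i)+(1-\tau)\kappa(v),
\end{equation}
with strict inequality unless the ratios $v(x_i)/w_i$ are all equal. Then $X$ is exceptional.
\end{proposition}

\begin{proof}
Let $0\ne f\in\mm_P$ have least monomial $x^u$. Put $c=A_0/v_0(f)$ and $b_i=cu_i$. Then $\sum b_iw_i=A_0$, so all $b_i<\tau$. By (\ref{ram}) and Lemma \ref{initial},
\begin{multline*}
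A_X(v)-c\,v(f)\ge(\tau-\max b_i)\kappa(v)\\
+\Bigl(\sum(1-b_i)v(x_i)+(1-\tau)\kappa(v)-\delta_G(v)\Bigr).
\end{multline*}
Both summands are nonnegative. If both vanish, then $v$ is monomial with weights proportional to the $w_i$. This proves (\ref{strict}).
\end{proof}

\section{Klein's group}

In this section we determine the exceptional linear quotients of $V=k^3$. A quasi-reflection is a nontrivial linear map fixing a plane pointwise.

\begin{theorem}\label{main-3}
Let $G\subset GL_3(k)$ be a finite group without quasi-reflections. Then $X=k^3/G$ is exceptional at the origin if and only if $p\nmid|G|$ and $G$ has no semiinvariant of degree $1$, $2$ or $3$.
\end{theorem}

For $p=0$ this is \cite[Theorem 1.2]{MP2}, so let $p>0$. We use the following consequence of Blichfeldt's classification \cite[\S3]{MP2}. A finite subgroup of $GL_3(\CC)$ has no semiinvariant of degree $\le3$ exactly when its image in $PGL_3(\CC)$ is one of the primitive groups
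\begin{equation}\label{list}
\FF_3^2\rtimes Q_8,\qquad \FF_3^2\rtimes SL_2(\FF_3),\qquad J,\qquad\mathfrak A_6,
\end{equation}
of orders $72$, $216$, $168$, $360$. In the third case it has a semiinvariant of degree $4$, Klein's quartic.

If $V$ is a projective $kG$-module, it lifts to a faithful representation in characteristic $0$. Each semiinvariant of the lift, suitably scaled, reduces to a nonzero semiinvariant of the same degree. If $p\nmid|G|$, the two representations have the same degrees of semiinvariants and the same projective image $PG$.

\begin{lemma}\label{orbits}
Suppose that $p\nmid|G|$ and that $G$ has no semiinvariant of degree $\le3$. If the orbit of $x\in\PP^2$ has at most $9$ points, then it has exactly $9$, and the stabilizer of $x$ acts irreducibly on $T_x\PP^2$.
\end{lemma}

\begin{proof}
The group $PG$ is in (\ref{list}), and the stabilizer of $x$ in $PG$ acts faithfully on $T_x\PP^2$. The subgroups of index $\le9$ in $J$ or $\mathfrak A_6$ are isomorphic to $J$, $\mathfrak S_4$, $\ZZ/7\rtimes\ZZ/3$, $\mathfrak A_6$ or $\mathfrak A_5$. None of these has a faithful representation of dimension $2$.

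In the other two cases let $\Gamma$ be the stabilizer of $x$ in $\FF_3^2\rtimes Q_8\subset PG$; then $|\Gamma|\ge8$. By Clifford's theorem and primitivity, the normal subgroup $\FF_3^2$ has no fixed point, so it is not contained in $\Gamma$. If $|\Gamma\cap\FF_3^2|=3$, the image of $\Gamma$ in $Q_8$ preserves a line in $\FF_3^2$, which gives $|\Gamma|\le6$. Therefore $\Gamma\simeq Q_8$, and both claims follow.
\end{proof}

\begin{lemma}\label{plane}
Under the same assumptions, let $\varphi$ be an invariant form of degree $d>0$, let $q>d^2$ and $a=\lceil3q/d\rceil$. Then $\varphi^a\notin\mm_x^{[q]}$ at every point $x\in\PP^2$.
\end{lemma}

\begin{proof}
Write $\varphi^a=\sum g_u^q\,y^u$, where $y^u$ runs over the monomials in the homogeneous coordinates with all exponents $<q$. The $g_u$ generate the smallest ideal $I$ with $\varphi^a\in I^{[q]}$ (cf. \cite{BMS}), so $I$ is $G$-invariant. They are forms of degree $\le ad/q<4$. Hence the cubics in $I$ make up a nonempty invariant linear system. It has no fixed component, since its fixed part would be defined by a semiinvariant of degree $\le3$.

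Suppose that $\varphi^a\in\mm_x^{[q]}$. If $\pp$ is the homogeneous ideal of $x$, then $\pp^{[q]}$ is $\pp$-primary, so $\varphi^a\in\pp^{[q]}$ and $I\subset\pp$. Thus our cubics contain the orbit $Gx$. Put $m=\mult_x\varphi$. B\'ezout's theorem gives $|Gx|\,m\le3d$. On the other hand $am\ge q$, whence $3m>d-d^2/(3q+d)>d-1$. By Lemma \ref{orbits}, we get $|Gx|=9$ and $m=d/3$, and the tangent cone of $\varphi$ at $x$ contains two distinct lines.

Choose local coordinates $s,t$ such that $s=0$ is one of these lines, of multiplicity $j$ with $0<j<m$. Then $s^{aj}t^{a(m-j)}$ occurs in $\varphi^a$. Both exponents are at most $a(m-1)\le(q/m+1)(m-1)<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Assume the two conditions on $G$. Then $A_X=A_V$. As in \cite{MP1}, let $W\to V$ be the blow-up of the origin and $S\simeq\PP^2$ its exceptional divisor. Take $0\ne f\in\mm_P$, with initial form $\varphi$ of degree $d$, and choose $q,a$ as in Lemma \ref{plane}.

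Let $v$ be a valuation not proportional to $\ord_S$. Its center on $W$ contains a closed point $x\in S$. Let $u$ be an equation of $S$ at $x$, and write $f=u^dF$. By Lemma \ref{plane}, $u^{q-1}F^a\notin\mm_{W,x}^{[q]}$. So Lemma \ref{fedder} gives $a\,v(F)\le(q-1)(A_W(v)-v(u))$. Here $A_W(v)-v(u)>0$, because $S$ is smooth. Since $a/(q-1)>3/d$, we obtain
$$
A_V(v)-\frac3d\,v(f)=A_W(v)-v(u)-\frac3d\,v(F)>0.
$$
This is (\ref{strict}) for $v_0=\ord_S$, so $X$ is exceptional.

Conversely, let $X$ be exceptional. We proceed in four steps.

\subsubsection*{Step 1. If $p$ divides $|G|$, then $p=3$ and $9\nmid|G|$}
This is known from \cite{Yas,Yam}; here is a short argument. An element $\sigma$ of order $p$ is not a quasi-reflection. Hence $p\ge3$, and in suitable linear coordinates
\begin{equation}\label{jordan}
\sigma x=x+y,\qquad\sigma y=y+z,\qquad\sigma z=z.
\end{equation}
A Sylow subgroup containing $\sigma$, of order $p^s$, is unitriangular in these coordinates, since $\sigma$ preserves only one complete flag. So its elements raise the monomial valuation $v_1$ with weights $(0,1,2)$, and
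\begin{equation}\label{v1}
0<A_X(v_1)\le3-s(p-1).
\end{equation}

\subsubsection*{Step 2. For all $v$ we have $A_X(v)\ge3v(\mm)$}
Here $v(\mm)$ is the least value of a linear form. If $\delta_G(v)=0$, the claim follows from $\kappa(v)\ge0$. Otherwise $p=3$, and the stabilizer of $v$ contains a subgroup $\langle\sigma\rangle$ of order $3$, whose index is prime to $3$. By Lemma \ref{trace}, $\delta_G(v)=\delta_{\langle\sigma\rangle}(v)$; call this number $2e$. In the coordinates (\ref{jordan}), Lemma \ref{bounds}(ii) gives $v(y)\ge v(x)+e$ and $v(z)\ge v(y)+e$. Therefore
$$
A_X(v)\ge v(x)+v(y)+v(z)-2e\ge3v(x)\ge3v(\mm).
$$
In particular $A_X(\ord_S)=3$.

\subsubsection*{Step 3. There is no semiinvariant of degree $\le3$}
Let $v_0$ be given by Lemma \ref{unique}. For a general linear form $\ell$, the invariant $f=\prod_{g\in G}g\ell$ has $v_0(f)=|G|v_0(\mm)$ and $\ord_Sf=|G|$. By Step 2, (\ref{strict}) fails for this $f$ and $v=\ord_S$. So we may take $v_0=\ord_S$. A semiinvariant $\psi$ has an invariant power, and (\ref{strict}) becomes
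\begin{equation}\label{semi}
A_X(v)\deg\psi>3v(\psi)
\end{equation}
for all $v$ not proportional to $\ord_S$. Taking for $v$ the order along a component of $\{\psi=0\}$, we get $\deg\psi>3$.

\subsubsection*{Step 4. The order of $G$ is prime to $p$}
Otherwise, by Step 1, $p=3$ and $V$ is free over the Sylow subgroup $\langle\sigma\rangle$. Hence $V$ is a projective $kG$-module. By Step 3, the projective image of its lift is in (\ref{list}). Its order is not divisible by $9$, so it is $J$. Thus $G$ has a semiinvariant $\psi$ of degree $4$, and $\sigma\psi=\psi$.

In the coordinates (\ref{jordan}), write $\psi=\alpha x^4+\beta x^3y+\psi'$ with $v_1(\psi')\ge2$. The part of weight $1$ in $\sigma\psi-\psi$ is $4\alpha x^3y$, so $\alpha=0$. The part of weight $2$ is then $\beta x^3z$, so $\beta=0$. Hence $v_1(\psi)\ge2$, while $A_X(v_1)\le1$ by (\ref{v1}). This contradicts (\ref{semi}).
\end{proof}

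\begin{corollary}\label{klein}
Let $J\subset GL_3(k)$ be isomorphic to Klein's group. Then $k^3/J$ is exceptional if and only if $p\ne2,3,7$. For these $p$ the quotient by $J'$, the extension of $J$ by the scalar cube roots of unity, is exceptional as well.
\end{corollary}

\begin{proof}
Both groups lie in $SL_3(k)$, so any quasi-reflection in them has order $p$. For $p\ne2,3,7$ there is none, and the theorem applies.

Let $p=3$ or $7$. Then $J$ is generated by two subgroups of order $p$, and all such subgroups are conjugate. If they were generated by quasi-reflections, $J$ would fix a nonzero vector. It would act trivially on the quotient plane, because $SL_2(k)$ has only one involution. So $J$ would be unipotent, which is absurd. Hence the theorem applies again.

For $p=2$ the representation is the natural one of $J\simeq GL_3(\FF_2)$ or its dual. By Dickson's theorem the quotient is smooth, hence not exceptional.
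\end{proof}

For $p>5$ the assumption of linearity can be dropped.

\begin{corollary}\label{nonlinear}
Let $p>5$. Every klt quotient singularity $U/G$ of dimension $3$ is tame. It is exceptional if and only if $G$ has no semiinvariant of degree $\le3$ on $T_oU$.
\end{corollary}

\begin{proof}
Suppose that $\sigma\in G$ has order $p$. By Proposition \ref{p-bound}, $o$ is an isolated fixed point of $\sigma$. Then $U/\langle\sigma\rangle$ has depth $2$ by \cite{Fo}. It is also klt by (\ref{ram}). But klt threefolds are Cohen--Macaulay for $p>5$ \cite{ABL}, a contradiction. So $p\nmid|G|$, and $U$ has coordinates on which $G$ acts linearly. In these coordinates the proof of Theorem \ref{main-3} applies unchanged.
\end{proof}

\section{The group of order $p$}

From now on $p>0$.

\begin{theorem}\label{main-cyclic}
There is an isolated exceptional quotient singularity of dimension $n$ with group $\ZZ/p$ in each of the following cases:
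\begin{enumerate}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}
\item $n\ge\sqrt{2p}+3p^{1/4}+2$;
\item $p\le5$ and $n\ge2$.
\end{enumerate}
Conversely, if a wild exceptional quotient singularity of dimension $n$ exists, then $n>\sqrt{2p/3}$; if moreover $n\le3$, then $p\le5$.
\end{theorem}

The converse follows from Proposition \ref{p-bound}, with $Z=\{o\}$, and from Corollary \ref{nonlinear}. The examples will be products of germs of the following kind.

\begin{definition}
A {\it block} is a smooth germ $(U\ni o)$ with an automorphism $\sigma$ of order $p$ having $o$ as an isolated fixed point, and with coordinates $x_i$ of positive rational weights $w_i$, subject to two conditions.

(B1) The automorphism $\sigma$ raises the monomial valuation $v_0$ with weights $w_i$.

(B2) Let $v$ be a real valuation of $k(U)$, nonnegative on $\OOO_{U,o}$, such that $v(\sigma\theta/\theta-1)\ge e>0$ for all $\theta\ne0$. Then $v(x_i)\ge ew_i$ for all $i$.
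\end{definition}

A product of blocks, with the diagonal action, is a block. We write $\Nm\theta=\prod_{a\in\FF_p}\sigma^a\theta$. A valuation as in (B2) is $\sigma$-invariant, so $v(\Nm\theta)=pv(\theta)$.

\begin{proposition}\label{block-crit}
If $U$ is a block of dimension $\ge2$ and
\begin{equation}\label{window}
0<\sum w_i-(p-1)<\min w_i,
\end{equation}
then $U/\langle\sigma\rangle$ is an isolated exceptional singularity.
\end{proposition}

\begin{proof}
For $v$ over $U$ put $\mu=\min v(x_i)/w_i$. Lemma \ref{bounds}(ii) and (B2) give $\delta_{\langle\sigma\rangle}(v)\le(p-1)\mu$. For $v=v_0$ equality holds, by (B1) and Lemma \ref{bounds}(iii). Thus $A_0=\sum w_i-(p-1)$. If $b_i\ge0$ and $\sum b_iw_i=A_0$, then all $b_i<1$ and
$$
\sum(1-b_i)v(x_i)\ge\mu\sum(1-b_i)w_i=(p-1)\mu,
$$
with equality only when $v(x_i)=\mu w_i$ for all $i$. Apply Proposition \ref{criterion} with $\tau=1$.
\end{proof}

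\begin{example}\label{Bdm}
For $1\le d\le p-1$ and $p\nmid m$ we construct a block $B(d,m)$ of dimension $d$ with weights
$$
1,\ 2,\ \dots,\ d-1,\ d/m.
$$
Let $\sigma$ act on $\PP^d$ by $\sigma y_j=y_j+y_{j+1}$ for $0\le j\le d$, where $y_{d+1}=0$. It has order $p$. Its only fixed point is the origin of the coordinates $s_j=y_j/y_0$, and
$$
\sigma s_j-s_j=\frac{s_{j+1}-s_1s_j}{1+s_1}.
$$
Adjoin $t$ with $t^m=\Nm s_d$, put $\sigma t=t$, and normalize. Since $\Nm s_d$ is a unit times $s_d^p$ and $p\nmid m$, this cover is formally isomorphic to $x^m=s_d$. So there is a single point over the origin. It is smooth, with coordinates $s_1,\dots,s_{d-1},x$, where $x^m/s_d$ is a unit.

Condition (B1) can be checked in the completion, where we may take $x^m=s_d$. It follows from the displayed formula and from $\sigma x=x(1+s_1)^{-1/m}$. For (B2), the choice $\theta=s_d$ gives $v(s_1)\ge e$, and $\theta=s_j/s_d$ gives $v(s_{j+1})\ge v(s_j)+e$. Hence $v(s_j)\ge je$ and $v(x)\ge de/m$.

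We write $C_m$ for $B(1,m)$; its weight is $1/m$. With $y=1/s_1$, it is the germ at infinity of the Artin--Schreier curve $y^p-y=t^{-m}$, and $\sigma y=y+1$. The orders of $y$ and $t$ at $o$ are $-m$ and $p$.
\end{example}

\begin{lemma}\label{seed}
Suppose that some block of dimension $n_0$ has all weights $>1/4$ and total weight $p-1-1/\lambda$ with $\lambda\ge4$. Then blocks satisfying {\rm(\ref{window})} exist in all dimensions $n>n_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{egypt} to the set of integers prime to $p$, with $\gamma=2$ and $r=n-n_0$. Multiply the given block by the curves $C_{m_j}$. The total weight then exceeds $p-1$ by a positive number at most $2/(\lambda m)$, where $m=\max m_j\ge2$. This number is at most $1/4$ and less than $1/m$.
\end{proof}

We can now prove the existence statements of Theorem \ref{main-cyclic}.

\subsection*{Case 1} $p\ge7$. Let $d$ be the largest integer with $d(d+1)/2\le p-2$. Then $d<\sqrt{2p}$, and the remainder $p-2-d(d+1)/2$ is at most $d$. By Gauss's theorem it is a sum of three triangular numbers $d_i(d_i+1)/2$ with $d_i\ge0$. We have $\sum d_i^2\le2d$, so $\sum d_i\le\sqrt{6d}<3p^{1/4}$. The block
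$$
B(d,1)\times\prod_{d_i>0}B(d_i,1)\times C_2\times C_3
$$
has total weight $p-1-1/6$ and dimension less than $\sqrt{2p}+3p^{1/4}+2$. Lemma \ref{seed} applies.

\subsection*{Case 2} $p=5$, $n\ge3$. The block $B(3,2)$ has weights $1,2,3/2$ and satisfies (\ref{window}). For $n\ge4$ apply Lemma \ref{seed} to $B(3,4)$, whose total weight is $4-1/4$.

\subsection*{Case 3} $p=3$, $n\ge3$. Let $\sigma$ act on $k^3$ by (\ref{jordan}), and consider the invariant surface $z=(\Nm x)^2$. It is smooth at the origin, which is its only fixed point. Give $x,y$ the weights $2/5$, $7/5$. Since $z\in\mm^6$, we have $v_0(z)\ge12/5$, and (B1) holds. In (B2) we have $v(y)\ge v(x)+e$ and $6v(x)\ge v(y)+e$, which give the required bounds. The total weight is $2-1/5$, and Lemma \ref{seed} applies.

\subsection*{Case 4} $p=2$, $n\ge2$. We use actions of the type considered in \cite{LS}. Let $\sigma(x,y,s,t)=(x+s,y+t,s,t)$, and for $l=2,3$ take the invariant surface
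$$
s=\Nm y,\qquad t=(\Nm x)^l.
$$
Again the origin is a smooth point and the only fixed point. Give $x,y$ the weights $3/(4l-1)$ and $(2l+1)/(4l-1)$. Then $v_0(s)=v_0(x)+1$ and $v_0(t)=v_0(y)+1$, so (B1) holds. Condition (B2) follows from $2v(y)\ge v(x)+e$ and $2l\,v(x)\ge v(y)+e$. For $l=2$ the weights $3/7$, $5/7$ satisfy (\ref{window}). For $l=3$ they are $3/11$, $7/11$, and Lemma \ref{seed} gives all $n\ge3$.

\subsection*{Case 5} $p=3$ or $5$, $n=2$. Artin \cite{Ar} constructed actions of $\ZZ/p$ on smooth surface germs, free outside the origin, whose quotients are Du Val points of type $E_6$ for $p=3$ and $E_8$ for $p=5$; see also \cite{To}. The usual proof of their exceptionality works in any characteristic. Let $Y\to X$ extract the central curve $E\simeq\PP^1$. The coefficients of $\Diff_E(0)$ are $1/2$, $2/3$, $1-1/p$. If $(X,D)$ is lc, the proper transform $D_Y$ satisfies
$$
D_Y\cdot E\le-(K_Y+E)\cdot E=1/p-1/6.
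$$
Hence $\Diff_E(D_Y)$ has coefficients $<1$. By inversion of adjunction for surfaces, $(Y,E+D_Y)$ is plt. So only $E$ can have discrepancy $-1$ for $(X,D)$. Theorem \ref{main-cyclic} is proved. \qed

\section{Groups with a normal $p$-subgroup}

\begin{theorem}\label{main-groups}
Let $G$ be a finite group with a nontrivial normal $p$-subgroup. Then there are canonical exceptional quotient singularities with group $G$ of arbitrarily large dimension. If $G=H\times\ZZ/p$, where $H$ is any finite group, they exist in every sufficiently large dimension.
\end{theorem}

\subsection{}\label{construction}
We begin with the action. Choose a normal subgroup $N\simeq(\ZZ/p)^s$ of $G$ with $s\ge1$. For the second assertion take the factor $N=\ZZ/p$. By a character we mean a homomorphism $N\to\FF_p$. Let $M$ be the set of positive integers congruent to $-1$ modulo $p$.

For $m\in M$ and a character $\chi\ne0$, let $g\in N$ act on $C_m$ as $\sigma^{\chi(g)}$. The $N$-equivariant maps $G\to C_m$ form a product of $[G:N]$ copies of $C_m$, on which $G$ acts. The group $G/N$ permutes the factors simply transitively, and $N$ acts on them through the conjugates of $\chi$. Let $U_m$ be the product of these germs over all $\chi\ne0$. It has $h=[G:N](p^s-1)$ factors, and every nonzero character occurs on exactly $[G:N]$ of them. Put
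$$
U=U_{m_1}\times\dots\times U_{m_r},\qquad r\ge2|G|,\quad r\ \text{even}.
$$
For the second assertion we also allow additional factors $C_m$, $m\in M$, on which $H$ acts trivially. The action of $G$ is faithful on each $U_{m_l}$, so it is free in codimension $1$ on $U$. Let $X=U/G$.

Denote by $x_i$, $w_i$, $\chi_i$ the coordinate, weight and character of the $i$-th curve factor, and by $y_i$ its function $y$ from Example \ref{Bdm}. Let $v_0$ be the monomial valuation with weights $w_i$. We will arrange that
\begin{equation}\label{window2}
0<\sum w_i-s(p-1)<\tfrac12\min w_i.
\end{equation}

Fix $m\in M$ with $m>(2h+1)p$, and put $\xi=s(p-1)/h$. Take $r_0=\lceil m\xi\rceil-1$ copies of $U_m$. Then $r_0/m=\xi-1/\lambda$ with $\lambda\ge m$. For any $r>r_0$, choose the remaining $r-r_0$ indices by Lemma \ref{egypt} with $\gamma=p$. Their maximum $m'$ exceeds $2hp$. The middle term of (\ref{window2}) is positive and at most $hp/(mm')$, so (\ref{window2}) holds. This gives arbitrarily large dimensions.

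If $G=H\times\ZZ/p$, take a large $m\in M$. Start with $2|G|$ copies of $U_m$, and add curves $C_m$ until there are $(p-1)m-1$ curve factors. Then add any positive number of curves chosen by Lemma \ref{egypt} with $\lambda=m$. We obtain (\ref{window2}) in every dimension $n\ge(p-1)m$.

It remains to estimate the two terms of $\delta_G=\delta_N+\delta_{G/N}$, where $G/N$ acts on $k(U)^N$.

\begin{lemma}\label{N-part}
We have $\delta_N(v_0)=s(p-1)$. If $b_i\ge0$ and $\sum(1-b_i)w_i=s(p-1)$, then
$$
\delta_N(v)\le\sum(1-b_i)v(x_i)
$$
for all $v$ over $U$, with strict inequality unless the numbers $\mu_i=v(x_i)/w_i$ are all equal.
\end{lemma}

\begin{proof}
Note that $\mu_i=-v(y_i)$. Choose $i_1,\dots,i_s$ successively, so that $i_j$ minimizes $\mu_i$ among the indices with $\chi_i$ outside the span of $\chi_{i_1},\dots,\chi_{i_{j-1}}$. Put $\nu_j=\mu_{i_j}$, and let $N_j$ be the common kernel of $\chi_{i_1},\dots,\chi_{i_j}$. The function $y_{i_j}$ is $N_j$-invariant, and $N_{j-1}/N_j$ translates it by the elements of $\FF_p$. Applying Lemma \ref{bounds}(i) at each step, we get
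$$
\delta_N(v)\le(p-1)(\nu_1+\dots+\nu_s).
$$
Together with (B1) and Lemma \ref{bounds}(iii), this proves the first claim.

Put $\beta_i=(1-b_i)w_i$. By (\ref{window2}), $0<\beta_i\le w_i$. For $t\ge0$ let $j(t)$ be the number of indices $j$ with $\nu_j\le t$. Since $\sum\beta_i=s(p-1)$,
$$
\sum\beta_i\mu_i-(p-1)\sum\nu_j=\int_0^\infty\Bigl((p-1)j(t)-\sum_{\mu_i\le t}\beta_i\Bigr)\,dt.
$$
The integrand vanishes outside the interval $\min\mu_i\le t<\max\mu_i$. It suffices to show that it is positive on this interval. This is clear if $j(t)=s$. Otherwise $j=j(t)$ satisfies $1\le j<s$, and the characters $\chi_i$ with $\mu_i\le t$ lie in a subspace of dimension $j$. All nonzero characters carry the same total weight, so
$$
\sum_{\mu_i\le t}\beta_i\le\frac{p^j-1}{p^s-1}\sum w_i<\frac{p^j-1}{p^s-1}(s+1)(p-1)\le j(p-1).
$$
For $j=1$ the last inequality says that $1+p+\dots+p^{s-1}\ge s+1$. For $j\ge2$ it follows from $jp^{s-j}\ge j(s-j+1)\ge s+1$.
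\end{proof}

\begin{lemma}\label{Q-part}
For all $v$ over $U$ we have $\delta_{G/N}(v)\le\kappa(v)/2$.
\end{lemma}

\begin{proof}
Fix $l\in\{1,\dots,r\}$ and a curve factor of $U_{m_l}$, with coordinate $x$. The function $\theta=\Nm x$ is $N$-invariant and has trivial stabilizer in $G/N$. Write $\theta=\Theta(x)$, where $\Theta$ is a power series of order $p$. For $g\notin N$, the function $gx$ is a coordinate on another factor, and $g\theta=\Theta(gx)$. By the Weierstrass preparation theorem, $g\theta-\theta$ is a unit times $\prod_{a\in\FF_p}(gx-\sigma^ax)$. Hence
$$
v(g\theta/\theta-1)=\sum_{a\in\FF_p}\bigl(v(gx-\sigma^ax)-v(x)\bigr).
$$
Let $\rho_l$ be the maximum of $0$ and of all numbers $v(gx-\sigma^ax)-v(x)$ with $g\notin N$, $a\in\FF_p$. By Lemma \ref{bounds}(i), $\delta_{G/N}(v)\le|G|\rho_l$.

If $\rho_l>0$ is attained at $g$ and $a$, then $v(gx)=v(x)$. Replace the coordinate of the factor carrying $gx$ by $gx-\sigma^ax$; this increases its value by $\rho_l$. Doing so for all such $l$ gives a new system of coordinates on $U$. The log discrepancy of $v$ is at least the sum of their values, so $\kappa(v)\ge\sum\rho_l$. Therefore $r\,\delta_{G/N}(v)\le|G|\kappa(v)$, and it remains to recall that $r\ge2|G|$.
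\end{proof}

\begin{proof}[Proof of Theorem \ref{main-groups}]
Since $\kappa(v_0)=0$, the two lemmas give $A_X(v_0)=\sum w_i-s(p-1)$. They also give (\ref{hyp}) for $\tau=1/2$, with the required strictness. By (\ref{window2}) and Proposition \ref{criterion}, $X$ is exceptional.

For $m\in M$ the form $t^{(m+1)/p}\,dy$ on $C_m$ is $\sigma$-invariant and has order $0$ at $o$. The group $G$ permutes the pullbacks of these forms from the factors of $U$. The permutations are even, because $r$ is even and the factors of each $U_{m_l}$ are permuted in the same way. So the exterior product of the forms is an invariant generator of $\omega_U$, and $K_X$ is Cartier. As $X$ is klt, it is canonical.
\end{proof}

\begin{remark}
The actions of Sections 4 and 5 are not linear, and they have no bearing on the conjecture of \cite{CS1} over $\CC$. Let $n(p)$ be the least integer such that wild exceptional quotient singularities exist in all dimensions $n\ge n(p)$. By Theorem \ref{main-cyclic}, $n(p)=2$ exactly for $p\le5$, and
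$$
\frac23\le\liminf_{p\to\infty}\frac{n(p)^2}{p}\le\limsup_{p\to\infty}\frac{n(p)^2}{p}\le2.
$$
We do not know whether $n(p)^2/p$ tends to $2$.
\end{remark}

\begin{thebibliography}{BMS}

\bibitem[Ar]{Ar} M. Artin, Coverings of the rational double points in characteristic $p$, in: {\it Complex analysis and algebraic geometry}, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem[ABL]{ABL} E. Arvidsson, F. Bernasconi, J. Lacini, On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic, Compos. Math. {\bf 158} (2022), 750--763.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c t\u a, K. E. Smith, Discreteness and rationality of $F$-thresholds, Michigan Math. J. {\bf 57} (2008), 43--61.

\bibitem[BGK]{BGK} C. P. Boyer, K. Galicki, J. Koll\'ar, Einstein metrics on spheres, Ann. of Math. {\bf 162} (2005), 557--580.

\bibitem[CS1]{CS1} I. Cheltsov, C. Shramov, On exceptional quotient singularities, Geom. Topol. {\bf 15} (2011), 1843--1882.

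\bibitem[CS2]{CS2} I. Cheltsov, C. Shramov, Six-dimensional exceptional quotient singularities, Math. Res. Lett. {\bf 18} (2011), 1121--1139.

\bibitem[CS3]{CS3} I. Cheltsov, C. Shramov, Nine-dimensional exceptional quotient singularities exist, arXiv:1110.6782.

\bibitem[CP]{CP} V. Cossart, O. Piltant, Resolution of singularities of threefolds in positive characteristic I, II, J. Algebra {\bf 320} (2008), 1051--1082; {\bf 321} (2009), 1836--1976.

\bibitem[Fe]{Fe} R. Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. {\bf 278} (1983), 461--480.

\bibitem[Fo]{Fo} J. Fogarty, On the depth of local rings of invariants of cyclic groups, Proc. Amer. Math. Soc. {\bf 83} (1981), 448--452.

\bibitem[HW]{HW} N. Hara, K.-i. Watanabe, F-regular and F-pure rings vs. log terminal and log canonical singularities, J. Algebraic Geom. {\bf 11} (2002), 363--392.

\bibitem[IS]{IS} H. Ito, S. Schr\"oer, Wildly ramified actions and surfaces of general type arising from Artin--Schreier curves, arXiv:1103.0088.

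\bibitem[Ko]{Ko} J. Koll\'ar, {\it Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[LS]{LS} D. Lorenzini, S. Schr\"oer, Moderately ramified actions in positive characteristic, arXiv:1904.08371.

\bibitem[MP1]{MP1} D. Markushevich, Yu. G. Prokhorov, Klein's group defines an exceptional singularity of dimension $3$, arXiv:math/9805004.

\bibitem[MP2]{MP2} D. Markushevich, Yu. G. Prokhorov, Exceptional quotient singularities, Amer. J. Math. {\bf 121} (1999), 1179--1189.

\bibitem[Pr]{Pr} Yu. G. Prokhorov, Sparseness of exceptional quotient singularities, Math. Notes {\bf 68} (2000), 664--667.

\bibitem[Se]{Se} J.-P. Serre, {\it Local fields}, Springer, 1979.

\bibitem[Sh]{Sh} V. V. Shokurov, Complements on surfaces, J. Math. Sci. {\bf 102} (2000), 3876--3932.

\bibitem[To]{To} B. Totaro, Terminal 3-folds that are not Cohen--Macaulay, arXiv:2407.02608.

\bibitem[Yam]{Yam} T. Yamamoto, Pathological quotient singularities in characteristic three which are not log canonical, arXiv:1811.05620.

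\bibitem[Yas]{Yas} T. Yasuda, Discrepancies of $p$-cyclic quotient varieties, arXiv:1710.06044.

\end{thebibliography}

\end{document}
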